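# Dolbeault cohomology of loop spaces of rationally connected manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a rationally connected complex projective manifold and $LM$ the complex manifold of its $C^k$ or $W^{k,p}$ loops. We prove that all classes in the Dolbeault groups $H^{r,1}(LM)$, $r\ge0$, are local, and we compute these groups in terms of sheaves on $M$. The case $M=\mathbb P_1$, $r=0$ is due to Lempert and Zhang. The answer is explicit for $W^{1,p}$ loops and for flag manifolds. In degree two the corresponding statements are false.

## 0. Introduction

The loops in a compact complex manifold $M$ form an infinite dimensional complex manifold $LM$, and one would like to know how its analytic cohomology is built from data on $M$. In degree zero, Lempert and Szabó [LS], extending [L2], showed that holomorphic functions on $LM$, and even on spaces of based loops, are constant when $M$ is rationally connected. In degree one, the only computation we know of is that of Lempert and Zhang [LZ]. Using representations of the Möbius group, they identified $H^{0,1}(L\mathbb P_1)$ with $\mathbb C\oplus\mathfrak F$, for an explicit function space $\mathfrak F$, and found that every class comes from local functionals. Zhang [Z] then determined the Picard group of $L\mathbb P_1$. We show here that locality needs no symmetry of the target. It holds for all rationally connected $M$ and all the groups $H^{r,1}(LM)$.

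Throughout, $LM$ consists of the maps $S^1=\mathbb R/\mathbb Z\to M$ of one regularity class, either $C^k$ with $1\le k\le\infty$, or $W^{k,p}$ with $k\ge1$, $1\le p<\infty$. We write $L_\infty M$ and $L_{k,p}M$ to single out $C^\infty$ and $W^{k,p}$ loops, and $L^-\mathbb C$ for $C^{k-1}(S^1)$, resp. $W^{k-1,p}(S^1)$. Constant loops are identified with points of $M$. For the complex structure and the Dolbeault complex see [L1, L2]. Spaces of forms carry the compact–$C^\infty$ topology of [LZ].

Let $U\subset M$ be open. A form of positive degree on $LU$ is *local* if its value on tangent vectors $v_1,\dots,v_m$ at $x$ depends only on the germs of $x,v_1,\dots,v_m$ along $\operatorname{supp}v_1$. A function on $LU$ is a *local functional* if its differential is local. Integrals of functions of $t,x(t),\dot x(t),\dots$ are examples. Holomorphic local $r$-forms, $r\ge1$, make up a sheaf $\mathcal L^r$ on $M$, and holomorphic local functionals generate a sheaf $\mathcal L$.

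**Theorem 0.1.** *Let $M$ be a rationally connected complex projective manifold and $r\ge0$. Every class in $H^{r,1}(LM)$ contains a local form, the primitives of an exact local form are local, and $H^{r,1}(LM)$ is separated. For $r\ge1$,*
$$H^{r,1}(LM)\approx H^1(M,\mathcal L^r),$$
*and for $r=0$ there is an exact sequence*
$$0\to H^{1,1}(M)\to H^{0,1}(LM)\to H^1(M,\mathcal L)\to H^{2,1}(M)\to0 .$$

Isomorphisms in this paper are isomorphisms of vector spaces. For $\mathbb P_1$ the sequence gives $H^{0,1}(L\mathbb P_1)\approx\mathbb C\oplus H^1(\mathbb P_1,\mathcal L)$, the counterpart of [LZ, Theorem 0.1]. Its last term is invisible on $\mathbb P_1$ but is nonzero for a cubic threefold.

In two situations everything reduces to finite dimensional cohomology. If $\eta$ is a closed $(0,1)$ form on $M$ with values in $S^mT^*M$, and $\Phi$ is a suitable distribution on $S^1$, the Radon transform of [LZ, Section 6] is the closed form
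$$I(\Phi\otimes\eta)(\xi)=\langle\Phi,\eta(\xi)(\dot x^m)\rangle,\qquad \xi\in T^{0,1}_xLM .$$

**Theorem 0.2.** *For $M$ as above and $1\le p<\infty$, the Radon transform is an isomorphism*
$$\bigoplus_{1\le m\le p}L^{p/m}(S^1)^*\otimes H^1(M,S^mT^*M)\to H^{0,1}(L_{1,p}M).$$

**Theorem 0.3.** *Suppose in addition that $H^1(M,T^*M^{\otimes m})=0$ for all $m\ge2$. Then in every regularity class*
$$H^{0,1}(LM)\approx(L^-\mathbb C)^*\otimes H^{1,1}(M),\qquad H^{1,1}(LM)\approx(L\mathbb C)^*\otimes H^{1,1}(M),$$
*and $H^{r,1}(LM)=0$ for $r\ge2$. The hypothesis holds for every flag manifold $G/P$ without a factor $\mathbb P_1$, in particular for $\mathbb P_n$, $n\ge2$.*

Thus among irreducible flag manifolds only $\mathbb P_1$ has classes that are nonlinear in the derivatives of the loop.

One would like to have Theorem 0.1 for all groups $H^{r,q}$. This is impossible.

**Theorem 0.4.** *In every regularity class, $H^{0,2}(L\mathbb P_1)$ is not separated, and $H^{2,2}(L\mathbb P_2)$ has classes that contain no local form.*

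We do not compute the groups with $q\ge2$. The role of rational connectivity is discussed at the end of the paper.

Section 1 treats the sheaves of local objects, with no reference to cohomology. In Section 2 we pass rational curves through all points of $LM$ and use them to solve $\bar\partial$ locally. Section 3 contains the main step: these solutions depend on the chosen curves only locally along $S^1$. Here the results of [LZ] enter, so we do not obtain a new proof of them. The cases $r\ge1$ and $r=0$ are settled in Sections 4 and 5. Section 6 derives Theorems 0.1–0.3, and Section 7 proves Theorem 0.4.

## 1. Local fields

Arcs will be proper arcs of positive length, and $\int$ without limits means $\int_{S^1}dt$.

A *field* over an open $U\subset M$ is a smooth function $F(y)$ of $y=(x;v_1,\dots,v_m)$, $m\ge1$, $x\in LU$, that is multilinear in the $v_j$. Each $v_j$ is of a specified kind: a $(1,0)$ or $(0,1)$ tangent vector at $x$, or an element of $L\mathbb C$ or $L^-\mathbb C$. The field is *local* if $F(y)=F(y')$ whenever $y$ and $y'$ agree near $\operatorname{supp}v_1\cup\operatorname{supp}v_1'$.

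A local field vanishes when $v_1$ and some $v_j$ have disjoint supports. So $v_1$ may be multiplied by a cutoff that equals 1 near $\operatorname{supp}v_j$. It follows that any $v_j$ can play the role of $v_1$ in the definition.

**Lemma 1.1.** *Local fields of a given kind form a fine sheaf on $M$, and the holomorphic ones form a subsheaf. A local field over $U$ can be evaluated on any $y$ with $x\in LM$ and $\operatorname{supp}v_1\subset x^{-1}U$.*

*Proof.* Let $U=\bigcup U_i$, with compatible local fields $F_i$ over $U_i$. Given $y$, choose finitely many smooth $\phi_\nu$ with sum 1 near $\operatorname{supp}v_1$, each supported in an arc that $x$ maps into a convex coordinate neighborhood $0\in U'_\nu\subset U_{i(\nu)}$. In these coordinates multiply all entries of $(x;\phi_\nu v_1,v_2,\dots)$ by a cutoff with values in $[0,1]$, equal to 1 near $\operatorname{supp}\phi_\nu$ and supported in $x^{-1}U'_\nu$. Call the result $y_\nu$, and put
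$$F(y)=\sum F_{i(\nu)}(y_\nu).\tag{1.1}$$
Locality forces this formula. After passing to a common refinement, it also shows that the choices do not matter. The same choices serve for nearby loops, so $F$ is smooth, and holomorphic if the $F_i$ are. Finally, $(\chi F)(y)=F(x;\chi(x)v_1,v_2,\dots)$ makes the sheaf a module over smooth functions on $M$. ∎

In coordinates, the directional derivative of a local field is a local field with one more argument. For $v_1$ supported in a short arc, one term suffices in (1.1). Hence $d,\partial,\bar\partial$ preserve locality and act as sheaf morphisms.

**Lemma 1.2.** *Let $F$ be local, with $m\ge2$ and $v_m\in L\mathbb C$, and suppose $F=0$ when $v_m=1$. Then $F(x;v_1,\dots,v_m)=\tilde F(x;v_1,\dots,v_{m-1},\dot v_m)$ for a unique local $\tilde F$ whose last argument ranges over $L^-\mathbb C$.*

*Proof.* Take a partition of unity $\phi_\nu$ with supports in arcs. Choose continuous linear maps $J_\nu:L^-\mathbb C\to L\mathbb C$ such that $J_\nu\eta$ has derivative $\eta$ near $\operatorname{supp}\phi_\nu$. The only candidate is
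$$\tilde F(x;v_1,\dots,\eta)=\sum F(x;\phi_\nu v_1,\dots,J_\nu\eta).$$
It has the required properties because $F$ vanishes whenever $v_m$ is locally constant near $\operatorname{supp}v_1$. ∎

Let $\mathcal A^1$ be the sheaf of holomorphic local fields $\Lambda(x;\rho)$, $\rho\in L\mathbb C$, and $\mathcal A^0$ that of holomorphic local fields $\mu(x;\eta)$, $\eta\in L^-\mathbb C$. Put $D\mu(x;\rho)=-\mu(x;\dot\rho)$, and map $\mathcal A^1\to\mathcal L$ by $\Lambda\mapsto\Lambda(\cdot\,;1)$. This is a version of the horizontal complex of the calculus of variations. It contains the complex $d:\mathcal O\to\Omega^1$ of $M$, through $b\mapsto\int b(x)\eta$ and $a\mapsto\int a(\dot x)\rho$.

**Proposition 1.3.** *The sequence $0\to\mathbb C\to\mathcal A^0\to\mathcal A^1\to\mathcal L\to0$ is exact, and $\mathcal O\to\Omega^1$ has a complementary subcomplex $\mathcal K^0\to\mathcal K^1$. Thus $D$ is injective on $\mathcal K^0$, and*
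$$\mathcal L=\Omega^1/d\mathcal O\ \oplus\ \mathcal K^1/D\mathcal K^0.\tag{1.2}$$

*Proof.* Work over a convex coordinate neighborhood of 0. A holomorphic local functional $h$ is the image of
$$\Lambda(x;\rho)=h(0)\int\rho+\int_0^1dh(\sigma x;\rho x)\,d\sigma.$$
If $\Lambda(\cdot\,;1)=0$, apply Lemma 1.2 to the derivative $F(x;v,\rho)$ of $\Lambda(x;\rho)$ in the direction $v$. This gives
$$\Lambda(x;\rho)=\Lambda(0;\rho)+\int_0^1\tilde F(\sigma x;x,\dot\rho)\,d\sigma,$$
and both terms lie in $D\mathcal A^0$. If $D\mu=0$, then $\mu(x;\eta)=c(x)\int\eta$. By locality $c$ takes equal values on loops that agree on an arc, so it is constant.

Next we construct a retraction $R$ onto the subcomplex, and take $\mathcal K$ to be its kernel. Put $R\mu(z)=\mu(z;1)$. For $\xi\in T_zM$, let $b(\sigma,\rho)$ be the derivative of $\Lambda(\cdot\,;\rho)$ at the constant loop $z$ in the direction $\sigma\xi$, where $\sigma,\rho\in C^\infty(S^1)$. The kernel of $b$ is supported on the diagonal. By [H, Theorem 2.3.5],
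$$b(\sigma,\rho)=\sum_j\langle c_j,\rho\,\sigma^{(j)}\rangle,$$
a finite sum with unique distributions $c_j$. Set $R\Lambda(\xi)=\langle c_1,1\rangle$. For $\rho$ supported in an arc with coordinate $t$ we have $\langle c_1,\rho\rangle=b(t,\rho)-b(1,t\rho)$, so $R\Lambda$ is a holomorphic 1-form.

If $\Lambda=D\mu$ and $e_j$ are the analogous coefficients of $\mu$, then $c_1=\dot e_1+e_0$. Therefore $RD\mu=dR\mu$. Clearly $R$ is the identity on $\mathcal O$ and $\Omega^1$. ∎

For $W^{1,p}$ loops $\mathcal L$ can be written down. Let $Z_0=\mathbb C$, let $Z_m=L^{p/m}(S^1)^*$ for $1\le m\le p$, and let $Z_m=0$ for $m>p$. We view these as spaces of functions on $S^1$. Let $\mathcal B_m$ be the sheaf of holomorphic sections of $S^mT^*M\otimes Z_m$. A section $a=a(t,z)$ defines a holomorphic local functional $\int a(t,x)(\dot x^m)$, as one sees by expanding $a$ in a power series in $z$.

**Proposition 1.4.** *For $W^{1,p}$ loops the map $\bigoplus_{0\le m\le p}\mathcal B_m\to\mathcal L$ is onto, with kernel $d\mathcal O\subset\Omega^1\subset\mathcal B_1$.*

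*Proof.* First let $S$ be a bounded local $m$-linear form on $L^p(S^1)$. By continuity it vanishes when two of its arguments are indicator functions of arcs with disjoint interiors. So on step functions
$$S(\eta_1,\dots,\eta_m)=S(\eta_1\cdots\eta_m,1,\dots,1)=\int a\,\eta_1\cdots\eta_m$$
with $a\in L^1$. Factor a step function $\eta$ into $m$ factors of equal modulus. This gives $|\int a\eta|\le\|S\|\,\|\eta\|_{p/m}$. For $m\le p$ it follows that $a\in Z_m$. For $m>p$, indicator functions of short arcs show that $a=0$.

Now take $\Lambda\in\mathcal A^1$ over a polydisc, and suppose its derivatives in $x$ of order $<m$ vanish at all constant loops. Its $m$th derivative $T_z(\rho;v_1,\dots,v_m)$ at $z$ is local and vanishes when some $v_j$ is constant. If $m\ge1$, Lemma 1.2, applied to each $v_j$ componentwise, turns it into a local form in $\rho,\dot v_1,\dots,\dot v_m$. Represent its value at $\rho=1$ by a function $a$ as above, subtract $\int\rho\, a(\dot v_1,\dots,\dot v_m)$, and apply Lemma 1.2 to $\rho$. We find
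$$T_z=\int\big(\rho\,a(t,z)+\dot\rho\,b(t,z)\big)(\dot v_1,\dots,\dot v_m),$$
where $a,b$ are symmetric tensors with coefficients in $Z_m$, resp. $Z_{m+1}$. They depend linearly and continuously on $T_z$, hence holomorphically on $z$. For $m=0$ such a formula is immediate.

Subtracting $\frac1{m!}\int(\rho\,a(t,x)+\dot\rho\,b(t,x))(\dot x^m)$ from $\Lambda$ raises its order of vanishing. Once $m>p$ nothing is left. The terms with $\dot\rho$ do not contribute to $\Lambda(\cdot\,;1)$, so the map is onto.

Suppose $\sum\int a_m(t,x)(\dot x^m)\equiv0$. Constant loops give $a_0=0$, and the first derivative there shows that $a_1$ is independent of $t$. Its term then vanishes on small loops $z+\epsilon\rho\xi$, which lie in a complex line. If $m\ge2$ were the least index with $a_m\ne0$, we would get $\int a_m(t,z)(\xi^m)\dot\rho^m=0$ for all $\rho$. Polarize, take $\rho_1$ supported in an arc, and note that $\dot\rho_2,\dots,\dot\rho_m$ are arbitrary on that arc. This gives $a_m=0$. So only $a_1$ remains, and it is exact because its periods vanish. ∎

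## 2. Loops of rational curves

From now on $M$ is projective and rationally connected. It is then simply connected and has no nonzero holomorphic covariant tensors [AK, Theorem 30]. In particular $H^q(M,\mathcal O)=0$ for $q\ge1$.

A holomorphic map $\varphi:\mathbb P_1\to M$ is *very free* if $\varphi^*TM$ is ample. These maps form a manifold $W$ with quasiprojective components, and $\varphi\mapsto(\varphi(0),\varphi(\infty))$ is a surjective submersion $W\to M\times M$ [K1, II.3, IV.3.9]. Write $\pi(\varphi)=\varphi(0)$ and $W_z=\pi^{-1}(z)$.

Families of rational curves with connected fibers go back to Kollár and Szabó [KS]; see also [K2]. The version in [LS, Lemma 2.1] holds over a dense open set. We need all fibers, so we include a proof by the usual gluing technique.

**Lemma 2.1.** *There is an open $W^\circ\subset W$ such that $\pi:W^\circ\to M$ is onto and has connected fibers.*

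*Proof.* Let $\Pi_z$ be the set of components of $W_z$. As $\pi$ is a submersion, these sets are the stalks of a sheaf $\Pi$, whose local sections come from local sections of $\pi$. It suffices to find a global section $c$ of $\Pi$ and put $W^\circ=\bigcup c(z)$.

A *tree over $z$* is a connected nodal curve $T$ of genus 0, with a smooth point $p$ and a nonconstant map $\varphi:T\to M$, such that $\varphi(p)=z$ and $\varphi$ is constant or very free on each component. Then $H^1(T,\varphi^*TM(-p))=0$. By standard deformation theory ([K1, II.7], [FP]), the base of a versal deformation is smooth, $\varphi(p)$ is a submersion on it, and in each fiber the singular curves lie in a hypersurface. The nearby smooth curves are very free, by semicontinuity.

A hypersurface does not disconnect. So the nearby smooth curves over $z$, parametrized with $p=0$, determine a single class $[T]\in\Pi_z$. This class depends continuously on the tree, and is therefore constant in a connected family of trees over a fixed $z$. The component of $W$ containing it does not depend on the position of $p$.

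Given $a_1,\dots,a_m\in\Pi_z$, attach representing curves, at their points 0, to distinct points of a contracted component that also carries $p$. The class $a_1+\dots+a_m$ of this tree is symmetric and continuous in the $a_j$.

Choose a finite union $W'$ of components of $W$ with $\pi(W')=M$. Over a dense Zariski open $M'$, the components of the fibers of $W'$ form a finite covering space. Their sum is a section $e$ of $\Pi$ over $M'$, and it lies in one component $W''$ of $W$. Over a smaller dense Zariski open $M''$, the components of the fibers of $W''$ also form a covering space. This covering is connected, since $W''$ is irreducible, and it has the section $e$. So the fibers of $W''$ over $M''$ are connected.

Moreover, $\pi(W'')=M$. Given $z$, take $\varphi\in W'_z$ with $z'=\varphi(\infty)\in M'$. Use $\varphi(1/\lambda)$ as one of the curves in the tree defining $e(z')$, and then move the marked point to the point over $z$.

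Now let $z$ be arbitrary and let $a,b$ be components of $W''_z$. Represent $a$ by a curve $\varphi$ that meets $M''$. Consider the pairs $(\lambda,\psi)$ with $\lambda\ne0$, $\varphi(\lambda)\in M''$ and $\psi\in W''_{\varphi(\lambda)}$. They form a connected manifold. Attaching $\psi$ to $\varphi$ at $\lambda$, with $p=0\in\mathbb P_1$ on $\varphi$, therefore gives trees of a single class in $\Pi_z$. Let $\lambda\to0$, and choose $\psi$ by a local section of $\pi$ through $b$. These trees tend to a tree defining $a+b$. Hence $a+b$ does not depend on $b$, nor, by symmetry, on $a$. So $c(z)=a+b$ is a global section. ∎

A *lifting* is a smooth map $s:N\to W$, defined on an open $N\subset S^1\times M$ and holomorphic in the second variable, such that $s(t,z)(0)=z$ and $s(t,z)(\infty)$ is independent of $z$. It is a lifting *along* $x\in LM$ if $N$ contains the graph of $x$.

Fix a finite open cover $\{U_i\}$ of $M$ and holomorphic sections $\sigma_i:U_i\to W^\circ$ of $\pi$ with $\sigma_i(z)(\infty)$ constant. These are liftings independent of $t$. The next lemma is a variant of [LS, Lemma 2.2].

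**Lemma 2.2.** *If $x\in LM$ and $K\subset x^{-1}U_i$ is compact, there is a lifting along $x$ that agrees with $\sigma_i$ near the graph of $x|K$.*

*Proof.* Divide $S^1$ into closed arcs, each mapped by $x$ into some $U_j$, with $j=i$ for the arcs that meet $K$. Use the corresponding $\sigma_j$ on them.

At a division point $t_0\notin K$ we must join two germs of sections at $z_0=x(t_0)$, through germs whose value at $\infty$ is independent of $z$. In a chart on $W^\circ$ whose first coordinates are $\varphi(0),\varphi(\infty)$, such germs have the form $z\mapsto(z,\mathrm{const},g(z))$, and they can be joined by convex combinations. As $W^\circ_{z_0}$ is connected, finitely many such steps join any two germs. Traverse the resulting family smoothly while $t$ runs through a short interval about $t_0$. ∎

Let $Q_r$ be the total space of the sum of $r$ copies of $T^{1,0}M$, with $Q_0=M$. Then $LQ_r$ consists of the tuples $y=(x;v_1,\dots,v_r)$. We regard a $(0,q)$ form on $LM$ with values in covariant $r$-tensors as a scalar form on $LQ_r$. This is compatible with $\bar\partial$.

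For a lifting $s$, the differential of $z\mapsto s(t,z)(\lambda)$ acts on $Q_r$. Apply it to $y(t)$ with $\lambda=\zeta(t)$. This defines a holomorphic map
$$(y,\zeta)\mapsto\Psi_s(y,\zeta)\in LQ_r,$$
for $\zeta\in L_\infty\mathbb P_1$ and $y$ such that $s$ is a lifting along $x$. Where $\zeta(t)=0$, its value is $y(t)$. Where $\zeta(t)=\infty$, its value is independent of $y$ and all its vector entries vanish.

For a $(0,1)$ form $g=\bar\partial w$ on $\mathbb P_1$ put
$$\ell(g)=\frac1{2\pi i}\int_{\mathbb P_1}\frac{d\lambda}\lambda\wedge g=w(0)-w(\infty).$$
A form on $L_\infty\mathbb P_1$ is first restricted to the constant loops. Given a closed $(0,1)$ form $\omega$ on $LM$ with values in $r$-tensors, set
$$\theta_s(y)=\ell\big(\Psi_s(y,\cdot)^*\omega\big).\tag{2.1}$$

**Proposition 2.3.** *The tensor $\theta_s$ is smooth and $\bar\partial\theta_s=\omega$. If $r\ge1$ and $\omega=\bar\partial\theta$ on $LM$, then $\theta_s=\theta$. In particular, holomorphic covariant tensors on $LM$ vanish when $r\geq1$.*

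*Proof.* Let $G=\Psi_s^*\omega$, restricted to constant $\zeta=\lambda$, and let $\Xi$ be a $(0,1)$ vector in the $y$ variable. Since $G$ is closed, the derivative along $\Xi$ of $G|\{y\}\times\mathbb P_1$ is $\bar\partial_\lambda(G(\Xi))$. Apply $\ell$, and note that $G(\Xi)$ equals $\omega(\Xi)$ at $\lambda=0$ and vanishes at $\lambda=\infty$. For the second claim, $\theta_s(y)=\theta(y)-\theta(\Psi_s(y,\infty))=\theta(y)$. The third is the case $\omega=0$. ∎

For a closed arc $A$ and $a\in\mathbb P_1$, let
$$Y(A,a)=\{\zeta\in L_\infty\mathbb P_1:\zeta|A=a\}.$$
Holomorphic functions on this connected manifold are constant, by [L2, Theorem 4.2]. We need the following extension of [LS, Theorem 1.5].

**Lemma 2.4.** *Let $r\ge0$, let $B$ be a closed arc, and let $y_0\in LQ_r$. Holomorphic functions on $S=\{y\in LQ_r:y|B=y_0|B\}$ are constant.*

*Proof.* Let $h\in\mathcal O(S)$, and let $w\in T_yS$ be supported in a closed arc $C$ disjoint from $B$. Take a lifting $s$ along the underlying loop. For $\zeta\in Y(B,0)$, the map $\Psi_s(\cdot,\zeta)$ sends a neighborhood of $y$ in $S$ into $S$. So
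$$\zeta\mapsto dh\big(\Psi_s(\cdot,\zeta)_*w\big)$$
is holomorphic on $Y(B,0)$, and hence constant. It equals $dh(w)$ at $\zeta=0$, and it vanishes if $\zeta|C=\infty$. Such $w$ are dense in $T_yS$, so $dh=0$. Finally, $S$ is connected because $Q_r$ is simply connected. ∎

## 3. A vanishing period

Write $V_{ab\dots}=\mathbb P_1\setminus\{a,b,\dots\}$. Loops in $\mathbb P_1$ are $C^\infty$ in this section. What we use from Lempert and Zhang is the following.

**Theorem 3.1** ([LZ]). *For a closed $(0,1)$ form $g$ on $L_\infty\mathbb P_1$ there are $u_a\in C^\infty(LV_a)$, $a\in\mathbb P_1$, such that $\bar\partial u_a=g$ and each $\gamma_{ab}=d(u_a-u_b)$ is local over $V_{ab}$. If $g$ is invariant under the rotations $\zeta\mapsto e^{i\tau}\zeta$, then so are $u_0$ and $u_\infty$.*

The $u_a$ are the cuspidal solutions of [LZ, Proposition 3.1], and invariance follows from their uniqueness. By [LZ, Theorems 4.1, 5.1], $u_a-u_b$ is a multiple of the winding number plus the function constructed in the proof of Theorem 5.1 there. Near any given loop, and for any sufficiently fine partition of unity, formula (5.6) of [LZ] writes that function as a signed sum of integrals
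$$\int_a^b\tilde F\big(\lambda,\rho\dot\zeta/(\lambda-\zeta)^2\big)\,d\lambda.$$
Each depends only on the restriction of $\zeta$ to a short arc containing $\operatorname{supp}\rho$. Using one partition for two loops gives locality in our sense.

**Lemma 3.2.** *Let $A,B$ be disjoint closed arcs. If a closed $(0,1)$ form $g$ on $L_\infty\mathbb P_1$ restricts to zero on $Y(A,0)$ and on $Y(B,\infty)$, then $\ell(g)=0$.*

*Proof.* Averaging over rotations changes neither the hypothesis nor $\ell(g)$, so we assume $g$ is invariant. On the vector space $E=Y(A,0)\cap L\mathbb C$, the function $u_\infty$ is holomorphic and rotation invariant, hence constant.

We first show that $\gamma_{0\infty}=0$. Let $\zeta\in L\mathbb C^*$, and let $v$ be supported in a closed arc $C$ disjoint from $A$. Choose a smooth $\psi$, $0\le\psi\le1$, equal to 1 on $A$ and supported in a closed arc disjoint from $C$. In computing $\gamma_{0\infty}(\zeta;v)$ we may, by locality, assume $\zeta=1$ on $\operatorname{supp}\psi$. For large negative $\lambda$, the loop
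$$\zeta_\lambda=\frac{(1-\psi)\zeta}{\lambda^{-1}-\psi}$$
lies in $E\cap LV_1$ and equals $\lambda\zeta$ near $C$. As $\lambda\to-\infty$, it converges in $L_\infty\mathbb P_1$ to a loop with values in $[-\infty,0]$, which belongs to $LV_1$.

The form $\gamma_{0\infty}$ is holomorphic and rotation invariant, hence $\mathbb C^*$ invariant. Using the locality of $\gamma_{1\infty}$ and the constancy of $u_\infty$ on $E$, we obtain
$$\gamma_{0\infty}(\zeta;v)=\gamma_{01}(\lambda\zeta;\lambda v)+\gamma_{1\infty}(\lambda\zeta;\lambda v)=\gamma_{01}(\lambda\zeta;\lambda v)+du_1(\zeta_\lambda;\lambda v).$$
Here $\lambda\zeta$ tends to the constant loop $\infty\in LV_{01}$. In the coordinate at $\infty$, the vector $\lambda v$ is $-v/(\lambda\zeta^2)$, which tends to 0. So both terms tend to 0, and $\gamma_{0\infty}$ kills vectors supported off $A$. Symmetrically, it kills those supported off $B$. Thus $\gamma_{0\infty}=0$.

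It follows that $\gamma_{a0}=\gamma_{a\infty}$ over $V_{a0\infty}$. By Lemma 1.1 these forms glue to a closed holomorphic local form $\gamma_a$ over $V_a$. We have $\gamma_a-\gamma_b=\gamma_{ab}$ and $\gamma_0=\gamma_\infty=0$. The sets $LV_a$ cover $L_\infty\mathbb P_1$, so the forms $du_a-\gamma_a$ define a global closed 1-form $\kappa$ with $(0,1)$ part $g$.

This form vanishes on $E$, where it equals $du_\infty$. Now $E$ is dense in $Y(A,0)$, since $\zeta/(1+\epsilon\zeta)\in E$ for almost every $\epsilon$. So $\kappa$ vanishes on $Y(A,0)$, and likewise on $Y(B,\infty)$. As $\mathbb P_1$ is simply connected, $\pi_1Y(A,0)$ maps onto $\pi_1L_\infty\mathbb P_1$. Therefore $\kappa=du$ for some function $u$. This function is constant on the two connected manifolds $Y(A,0)\ni0$ and $Y(B,\infty)\ni\infty$, which intersect. Hence $\ell(g)=u(0)-u(\infty)=0$. ∎

**Corollary 3.3.** *Let $r\ge1$, and let $s,s'$ be liftings along $x$ that agree near the graph of $x|\operatorname{supp}v_1$. Then $\theta_s(y)=\theta_{s'}(y)$.*

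*Proof.* After a partition of unity, $v_1$ is supported in a closed arc $B$, and $s=s'$ near the graph of $x$ over the complement of a closed arc $A$ disjoint from $B$. The maps $\Psi_s(y,\cdot)$ and $\Psi_{s'}(y,\cdot)$ agree on $Y(A,0)$. Both send $Y(B,\infty)$ into the submanifold $v_1=0$, on which $\omega$ vanishes. Apply Lemma 3.2 to the difference of the two pullbacks of $\omega$. ∎

## 4. Tensor valued cohomology

Fix $r\ge1$. Let $\mathcal T^r$ be the sheaf of holomorphic local covariant $r$-tensors, and let $\mathfrak D^r$ be the $(0,1)$ Dolbeault group of $LM$ with values in covariant $r$-tensors. Their alternating parts are $\mathcal L^r$ and $H^{r,1}(LM)$.

By Lemma 1.1, a cocycle of $\mathcal T^r$ can be written $\beta_i-\beta_j$ with smooth local $\beta_i$, and the $\bar\partial\beta_i$ glue to a closed local form on $LM$. This defines a map
$$\iota:H^1(M,\mathcal T^r)\to\mathfrak D^r,$$
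which commutes with permutations of the $r$ arguments.

**Theorem 4.1.** *The map $\iota$ is an isomorphism. A smooth tensor $\theta$ on $LM$ is local if $\bar\partial\theta$ is local.*

*Proof.* Suppose $v_1$ is supported in the interior of a closed arc $B$. Let $S(y,B)$ consist of those $y'$ that agree with $y$ on $B$ and have $v'_1=0$ off $B$. This is a manifold as in Lemma 2.4, for $Q_{r-1}$. By a partition of unity, a tensor is local if it is constant on these manifolds for all short $B$.

If $\bar\partial\theta$ is local, it vanishes along $S(y,B)$, because tangent vectors to $S(y,B)$ vanish on $B$. So $\theta$ is holomorphic there, hence constant. This proves the second claim. It also proves injectivity: if the $\bar\partial\beta_i$ glue to $\bar\partial\theta$, then $\beta_i-\theta$ are sections of $\mathcal T^r$ that split the cocycle.

Now let $\omega$ be any closed form. For $y$ with $\operatorname{supp}v_1\subset x^{-1}U_i$, put $\theta_i(y)=\theta_s(y)$, where $s$ is a lifting along $x$ that agrees with $\sigma_i$ near the graph of $x|\operatorname{supp}v_1$. Such an $s$ exists by Lemma 2.2, and its choice is immaterial by Corollary 3.3.

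If the support of $v_1$ is confined to a fixed compact subset of $x^{-1}U_i$, then one $s$ serves for all nearby loops. In this sense $\theta_i$ is smooth and multilinear, and $\bar\partial\theta_i=\omega$. In particular
$$\gamma_{ij}=\theta_i-\theta_j$$
is holomorphic on $S(y,B)$ whenever $x(B)\subset U_i\cap U_j$, and so it is constant there. Thus $\gamma_{ij}$ is a cocycle of $\mathcal T^r$, evaluated as in Lemma 1.1.

Take a partition of unity $\chi_i$ subordinate to $\{U_i\}$, and define a smooth tensor on all of $LM$ by
$$\theta(y)=\sum_i\theta_i(x;\chi_i(x)v_1,v_2,\dots,v_r).$$
When $\operatorname{supp}v_1\subset x^{-1}U_j$, the difference $\theta_j-\theta$ is the local tensor $\beta_j=\sum_i\chi_i\gamma_{ji}$. Hence $\omega-\bar\partial\theta=\bar\partial\beta_j$ on such $y$, and $\beta_j-\beta_k=\gamma_{jk}$. Any $v_1$ is a sum of vectors of this kind, so $[\omega]=\iota[\gamma_{ij}]$. ∎

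The cocycle just constructed is normalized in a useful way. Suppose the derivatives in $x$ of order $<n$ of all $\gamma_{ij}$ vanish at constant loops; this is no condition if $n=0$. Fix $\rho_1,\dots,\rho_{r+n}\in L\mathbb C$. For $\xi_1,\dots,\xi_{r+n}\in T_zM$ put, in coordinates,
$$y(\epsilon)=\Big(z+\sum_{l=1}^n\epsilon_l\rho_{r+l}\xi_{r+l};\ \rho_1\xi_1,\dots,\rho_r\xi_r\Big).$$
Write $\delta$ for $\partial^n/\partial\epsilon_1\cdots\partial\epsilon_n$ at $\epsilon=0$. Then $c_{ij}(\xi_1,\dots,\xi_{r+n})=\delta\gamma_{ij}(y(\epsilon))$ does not depend on the coordinates, and it is a holomorphic cocycle of $T^*M^{\otimes(r+n)}$.

**Proposition 4.2.** *If $(c_{ij})$ is a coboundary, it is zero.*

*Proof.* Let $c_{ij}=c_i-c_j$. Fix $i$, $z\in U_i$ and the $\xi_l$, and put $y(\epsilon,\lambda)=\Psi_{\sigma_i}(y(\epsilon),\lambda)$. Let $w(\epsilon,\lambda)$ solve $\bar\partial_\lambda w=y(\epsilon,\cdot)^*\omega$ on $\mathbb P_1$, with $w(\epsilon,\infty)=0$. Then $w(\epsilon,0)=\theta_i(y(\epsilon))$.

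Where $\sigma_i(z)(\lambda)\in U_j$, the function
$$e_j(\lambda)=\delta\big(w(\epsilon,\lambda)-\theta_j(y(\epsilon,\lambda))\big)$$
is holomorphic. Let $\xi(\lambda)$ be the image of $(\xi_l)$ under the differential of $z\mapsto\sigma_i(z)(\lambda)$. As the lower derivatives of $\gamma_{kj}$ vanish, $e_j-e_k=c_{kj}(\xi(\lambda))$. So the functions $e_j+c_j(\xi(\lambda))$ patch to a holomorphic function on $\mathbb P_1$. It vanishes at $\infty$, and its value at 0 is $c_i(\xi_1,\dots,\xi_{r+n})$. Hence $c_i=0$. ∎

## 5. The structure of $H^{0,1}(LM)$

With a closed scalar $(0,1)$ form $f$ we associate the closed covector valued form $f'(v;\xi)=df(v,\xi)$. In a chart it is the derivative of $f(\xi)$ in the direction $v$. For a $(1,0)$ form $\theta$,
$$d(f+\theta)(v,\xi)=(f'-\bar\partial\theta)(v;\xi).\tag{5.1}$$
We shall repeatedly use that a $d$-closed $(r,0)$ form on $LM$, $r\ge1$, is zero (Proposition 2.3).

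Let $u_i$ be the primitive of $f$ on $LU_i$ that (2.1) associates with $\sigma_i$. Differentiating (2.1) shows that $\partial u_i$ is the corresponding primitive of $f'$. By the proof of Theorem 4.1, the $u_i-u_j$ are therefore holomorphic local functionals. Denote their class by $\alpha[f]\in H^1(M,\mathcal L)$. Then
$$\iota\,d\,\alpha[f]=[f'].\tag{5.2}$$

The map $d:H^1(M,\mathcal L)\to H^1(M,\mathcal L^1)$ is injective. Indeed, $\mathcal L/\mathbb C$ is the sheaf of closed forms in $\mathcal L^1$, we have $H^1(M,\mathbb C)=0$, and $\mathcal L^1/d\mathcal L\subset\mathcal L^2$ has no nonzero global sections. So (5.2) characterizes $\alpha$. In particular, if $f$ is local, $\alpha[f]$ can be computed from any primitives $u_i$ on the $LU_i$ that are local functionals, for any cover $\{U_i\}$.

For a form $\beta$ on $M$, let $\tau\beta(v_1,\dots,v_m)=\int\beta(v_1,\dots,v_m,\dot x)$ be its transgression. It is local, and $d\tau=\tau d$.

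**Theorem 5.1.** (a) *The map $\kappa\mapsto(\tau\kappa)^{0,1}$, on closed $(1,1)$ forms, induces an isomorphism $H^{1,1}(M)\to\operatorname{Ker}\alpha$.*

(b) *In the decomposition of $H^1(M,\mathcal L)$ given by (1.2), the first summand is isomorphic to $H^{2,1}(M)$ and the second is the image of $\alpha$. Every element of the image comes from a local form.*

*Proof.* (a) If $\alpha[f]=0$, then $f'=\bar\partial\theta$ for some $\theta$. By (5.1), $d(f+\theta)$ has type $(2,0)$, so it vanishes. Now $\pi_1LM=\pi_2M=H_2(M,\mathbb Z)$ and $H^2(M,\mathbb C)=H^{1,1}(M)$. Hence $f+\theta$ has the same periods as $\tau\kappa$ for some closed $(1,1)$ form $\kappa$, and $[f]=[(\tau\kappa)^{0,1}]$.

Conversely, (5.1) shows that these classes lie in the kernel. If $(\tau\kappa)^{0,1}=\bar\partial u$, then the closed $(1,0)$ form $\tau\kappa-du$ vanishes. So $\kappa$ has no periods.

(b) Represent a class in $H^1(M,\mathcal K^1/D\mathcal K^0)$ by sections $\Lambda_{ij}$ of $\mathcal K^1$ on a fine cover, with
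$$\Lambda_{ij}+\Lambda_{jk}+\Lambda_{ki}=D\mu_{ijk}.$$
As $D$ is injective on $\mathcal K^0$, the $\mu_{ijk}$ form a cocycle. By Lemma 1.1 there are smooth local fields $\nu_{ij}$, and then $\lambda_i$, such that
$$\mu_{ijk}=\nu_{ij}+\nu_{jk}+\nu_{ki},\qquad\Lambda_{ij}-D\nu_{ij}=\lambda_i-\lambda_j.$$
The local functionals $u_i=\lambda_i(\cdot\,;1)$ have holomorphic differences $\Lambda_{ij}(\cdot\,;1)$. So the $\bar\partial u_i$ glue to a closed local form $f$, and $\alpha[f]$ is the given class.

It remains to identify the first summand and to show that it meets the image trivially. The sheaf $\Omega^1/d\mathcal O$ is that of closed holomorphic 2-forms. Its first cohomology consists of the closed forms $\eta$ of type $(3,0)+(2,1)$, modulo differentials of $(2,0)$ forms. By Hodge theory this is $H^{3,0}(M)\oplus H^{2,1}(M)=H^{2,1}(M)\subset H^3(M,\mathbb C)$.

Locally write $\eta=d\beta_i$ with $(2,0)$ forms $\beta_i$. The corresponding cocycle of $\mathcal L$ has differentials $\tau\beta_i-\tau\beta_j$. Its image under $\iota d$ is therefore represented by $(v;\xi)\mapsto-\tau\eta(v,\xi)$. Suppose this class is $[f']$. By (5.1) there is a $(1,0)$ form $\theta$ such that $\tau\eta+d(f+\theta)$ has no $(1,1)$ part. It has no $(0,2)$ part either, and it is closed, so it vanishes.

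Thus $\tau\eta$ is exact, and $\eta$ integrates to zero over every smooth map $S^2\times S^1\to M$. Composing with a map $S^2\times S^1\to S^3$ of degree one, we see that $\eta$ vanishes on $\pi_3M$. Since $M$ is simply connected, $\pi_3M\to H_3(M,\mathbb Z)$ is onto. Hence $[\eta]=0$. ∎

## 6. Synthesis

*Proof of Theorem 0.1.* The isomorphisms, the exact sequence and the existence of local representatives follow from Theorems 4.1 and 5.1. Primitives of local forms are local by Theorem 4.1. For $r=0$, apply that theorem to $\partial u$, noting that $f=\bar\partial u$ gives $f'=\bar\partial(\partial u)$.

For $r\ge1$, Proposition 2.3 shows that $\omega$ is exact precisely when all the $\theta_s$ agree on overlaps. This is a closed condition on $\omega$. A scalar form $f$ is exact precisely when $f'=\bar\partial\theta$ and $f+\theta$ has no periods. Since $\theta$ is locally given by (2.1), this too is a closed condition. So the groups are separated. ∎

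*Proof of Theorem 0.2.* Split $Z_1=\mathbb C\oplus Z_1'$, where $Z_1'$ consists of the functions of mean zero. For a holomorphic vector bundle $E\to M$ and a Banach space $Z$ we have $H^1(M,E\otimes Z)=Z\otimes H^1(M,E)$, since the Dolbeault lemma and the Green operator extend to $Z$-valued forms. As $H^1(M,\mathcal O)=0$, Proposition 1.4 gives
$$H^1(M,\mathcal L)=H^1(M,\Omega^1/d\mathcal O)\ \oplus\ Z_1'\otimes H^{1,1}(M)\ \oplus\bigoplus_{2\le m\le p}Z_m\otimes H^1(M,S^mT^*M).$$
If $\eta=\bar\partial b_i$ on $U_i$, then $I(\Phi\otimes\eta)$ has the primitives $\langle\Phi,b_i(\dot x^m)\rangle$. So $\alpha I$ is the identity on all summands but the first. The first meets the image of $\alpha$ trivially, so the others add up to that image. By Theorem 5.1(a), $I$ maps the remaining space $\mathbb C\otimes H^{1,1}(M)$ isomorphically onto $\operatorname{Ker}\alpha$. ∎

Given $\rho=(\rho_1,\dots,\rho_r)$ in $L\mathbb C$, we can restrict a tensor valued form on $LM$ to constant loops and to vectors $v_j=\rho_j\xi_j$. This produces a form on $M$ with values in $T^*M^{\otimes r}$. The operation, denoted $\operatorname{res}_\rho$, commutes with $\bar\partial$.

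*Proof of Theorem 0.3.* If $r\ge2$, Proposition 4.2 and induction on $n$ show that the $\gamma_{ij}$ vanish to infinite order at constant loops. They are then zero as sections of $\mathcal T^r$, so $\mathfrak D^r=0$.

If $r=1$, the cocycle $c_{ij}$ for $n=0$ represents $\operatorname{res}_\rho\omega$. The same induction shows that
$$\operatorname{res}:H^{1,1}(LM)\to(L\mathbb C)^*\otimes H^{1,1}(M)$$
is injective. It is onto, as the forms $\langle\Phi,\kappa(v,\xi)\rangle$ show.

If $r=0$, then $\operatorname{res}_1[f']=0$, because $f|M$ is exact. So $\operatorname{res}_\rho[f']$ depends only on $\dot\rho$. On the other hand, for $\Phi\in(L^-\mathbb C)^*$,
$$\operatorname{res}_\rho[I(\Phi\otimes\kappa)']=\langle\Phi,\dot\rho\rangle[\kappa].$$
Hence every class is a Radon transform modulo $\operatorname{Ker}\alpha$, and a transform lies in $\operatorname{Ker}\alpha$ only if it comes from $\mathbb C\otimes H^{1,1}(M)$. Theorem 5.1(a) now shows that $I$ is bijective on $(L^-\mathbb C)^*\otimes H^{1,1}(M)$.

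Finally let $M=G/P$, where all simple factors of $G$ have rank at least 2. Pulling back to $G/B$ does not change cohomology. There $T^*M^{\otimes m}$ is filtered by line bundles whose weights $\mu$ are negatives of sums of $m$ positive roots. By Bott's theorem [B], such a line bundle has $H^1\ne0$ only if, for some simple root $\beta$, the shifted reflection $s_\beta\cdot\mu\in\mu+\mathbb Z\beta$ is dominant.

The coefficients of $s_\beta\cdot\mu$ at the other simple roots are $\le0$. But a nonzero dominant weight of a simple factor has all its coefficients positive. So $s_\beta\cdot\mu=0$, which means $\mu=-\beta$ and $m=1$. ∎

## 7. Degree two

*Proof of Theorem 0.4.* For a smooth $(0,1)$ form $g$ on a loop space of $\mathbb P_1$ and $\rho\in L_\infty\mathbb C$, let $P_g(\rho)$ be the value of $\ell$ on the pullback of $g$ by $\lambda\mapsto\lambda e^\rho$. Put
$$\Delta_g(\rho,\rho')=P_g(\rho+\rho')-P_g(\rho)-P_g(\rho')+P_g(0).$$
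We claim that for closed $g$ on $L_\infty\mathbb P_1$,
$$\Delta_g(\rho,\rho')=0\quad\text{if }\operatorname{supp}\rho\cap\operatorname{supp}\rho'=\emptyset.\tag{7.1}$$
We may assume that $g$ is rotation invariant. Along the curve $\lambda e^\rho$, an invariant primitive then differs from $u_\infty$ by a constant on $\mathbb C$, and from $u_0$ by a constant on $V_0$. So $P_g(\rho)=(u_0-u_\infty)(e^\rho)+\mathrm{const}$. This is a local functional by Theorem 3.1, and (7.1) follows.

Choose $\chi\in C^\infty(\mathbb P_1)$ equal to 1 near 0 and to 0 near $\infty$. Choose $\phi\in C_c^\infty(\mathbb C^*)$ with $\phi(e^a)=a^2$ for $|a|\le1$. The form
$$\vartheta=\phi(z/w)\,\bar\partial\chi(z)$$
is smooth on $\mathbb P_1\times\mathbb P_1$, and $\bar\partial\vartheta$ vanishes near the diagonal. Let $t_j=1/(j+2)$, $j\ge1$, and let $\vartheta_j$ be the pullback of $\vartheta$ by $x\mapsto(x(t_j),x(0))$. For any constants $c_j$, the sum
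$$f=\sum c_j\bar\partial\vartheta_j$$
is locally finite on $L\mathbb P_1$. So $f$ is a closed $(0,2)$ form and a limit of exact forms. We choose the $c_j$ so that it is not exact.

Take smooth maps $p_j:S^1\to S^1$ with $p_j(t_j)=1/2$ and with $p_j=0$ at 0 and at all other $t_k$. Take smooth $\rho,\rho'$ with disjoint supports and $\rho(1/2)=\rho'(0)=1$. Choose $0<\epsilon_j<1$ so small that
$$\rho_j=\epsilon_j\,\rho\circ p_j\to0,\qquad\rho_j'=\epsilon_j\,\rho'\circ p_j\to0$$
in $C^\infty$, and put $c_j=\epsilon_j^{-2}$.

Suppose $f=\bar\partial g$. The holomorphic map $\zeta\mapsto\zeta\circ p_j$ from $L_\infty\mathbb P_1$ to $L\mathbb P_1$ annihilates $\bar\partial\vartheta_k$ for $k\ne j$. So it pulls $g-c_j\vartheta_j$ back to a closed form. Since $P_{\vartheta_j}(\sigma)=\phi(e^{\sigma(t_j)-\sigma(0)})$, formula (7.1) gives
$$\Delta_g(\rho_j,\rho_j')=c_j\Delta_{\vartheta_j}(\rho_j,\rho_j')=-2c_j\epsilon_j^2=-2.$$
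But $P_g$ is continuous, so the left side tends to 0. This contradiction shows that $H^{0,2}(L\mathbb P_1)$ is not separated.

For the second claim, let $\kappa$ be the Fubini–Study form on $\mathbb P_2$, and let $\kappa_t$ be its pullback by evaluation at $t$. With $\rho,\rho'$ as above, $\operatorname{res}_{(\rho,\rho')}$ kills all local forms. It sends $\kappa_{1/2}\wedge\kappa_0$ to $\pm\kappa\otimes\kappa\in H^2(\mathbb P_2,T^*\mathbb P_2^{\otimes2})$. This class is nonzero, because its alternation is a nonzero multiple of $\kappa^2$. ∎

The last argument also shows that Theorem 4.1 needs a hypothesis on the target. Suppose a projective manifold $M$ has a nonzero holomorphic covariant tensor $\beta$ of positive order, and let $\kappa$ be the Fubini–Study form on $\mathbb P_1$. On $L(M\times\mathbb P_1)$ the closed form $\beta_{1/2}\otimes\kappa_0$ restricts to $\beta\otimes\kappa$, which is nonzero in cohomology by the Künneth formula. Its class therefore contains no local form. Mumford's conjectural criterion says that such a $\beta$ exists whenever $M$ is not rationally connected. Granting that criterion, Theorem 4.1 holds for $M\times\mathbb P_1$ and all $r\geq1$ exactly when $M$ is rationally connected.

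## References

[AK] C. Araujo, J. Kollár, *Rational curves on varieties*, in: Higher Dimensional Varieties and Rational Points, Springer, 2003; arXiv:math/0203173.

[B] R. Bott, *Homogeneous vector bundles*, Ann. of Math. 66 (1957), 203–248.

[FP] W. Fulton, R. Pandharipande, *Notes on stable maps and quantum cohomology*, Proc. Sympos. Pure Math. 62, Part 2, AMS, 1997.

[H] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer, 1983.

[K1] J. Kollár, *Rational Curves on Algebraic Varieties*, Springer, 1996.

[K2] J. Kollár, *Specialization of zero cycles*, Publ. RIMS 40 (2004), 689–708.

[KS] J. Kollár, E. Szabó, *Rationally connected varieties over finite fields*, Duke Math. J. 120 (2003), 251–267.

[L1] L. Lempert, *The Dolbeault complex in infinite dimensions I*, J. Amer. Math. Soc. 11 (1998), 485–520.

[L2] L. Lempert, *Holomorphic functions on (generalised) loop spaces*, Math. Proc. R. Ir. Acad. 104A (2004), 35–46.

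[LS] L. Lempert, E. Szabó, *Rationally connected varieties and loop spaces*, Asian J. Math. 11 (2007); arXiv:math/0507449.

[LZ] L. Lempert, N. Zhang, *Dolbeault cohomology of a loop space*, Acta Math. 193 (2004), 241–268. Numbering follows arXiv:math/0403405.

[Z] N. Zhang, *The Picard group of the loop space of the Riemann sphere*, Internat. J. Math. 21 (2010); arXiv:math/0602667.
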